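\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\tq}{\widetilde q}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
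\newtheorem{proposition}[theorem]{Proposition}

\title[Linear spaces on pairs of quadrics]{Linear spaces on pairs of quadrics\\ and the period--index problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D72 (11E12, 11E81, 14G12, 16K50)}

\begin{document}

\begin{abstract}
Let $X$ be a smooth intersection of two quadrics in $n$ variables over a
number field $k$. The variety of $r$-planes on $X$ is expected to satisfy
the Hasse principle whenever $n\geq2r+6$. For every $r$, we give an
unconditional necessary and sufficient condition for the existence of a
rational $r$-plane in the two extreme cases. Besides local solubility,
the even Clifford algebra of the pencil must have index at most $2$ when
$n=2r+6$, and at most $4$ when $n=2r+7$. It follows that the
period--index conjecture for $2$-torsion classes over $k(t)$ implies the
Hasse principle for all $n\geq2r+7$. We also obtain explicit families,
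for every $r$, in which the Hasse principle holds unconditionally.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a number field $k$ and a smooth complete intersection
\[
 X=\{Q_0=Q_1=0\}\subset\PP^{n-1}_k
\]
of two quadrics. For $r\geq0$, let $F_r(X)$ be the variety of $r$-planes
on $X$, so that $F_0(X)=X$. We choose the generators of the pencil with
$Q_1$ nonsingular, and put
\[
 q=Q_0+tQ_1,\qquad f=(-1)^{n(n-1)/2}\det q.
\]
Then $q$ is a quadratic form over $k(t)$, and $f\in k[t]$ is separable of
degree $n$. The even Clifford algebra $C_0(q)$ is central simple over
$k(t)$ if $n$ is odd, and over $k(t)(\sqrt f)$ if $n$ is even. Its index
is a power of two, for which the trivial bound is
$2^{\lfloor(n-1)/2\rfloor}$. We shall show that this integer decides
whether local $r$-planes give rise to a rational one.

\begin{theorem}\label{thm:odd}
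Let $r\geq0$ and $n=2r+7$. Then
\[
 F_r(X)(k)\ne\varnothing
 \quad\Longleftrightarrow\quad
 F_r(X)(\A_k)\ne\varnothing\ \text{ and }\ \ind C_0(q)\leq4.
\]
When these conditions are met, $F_r(X)$ satisfies weak approximation.
\end{theorem}

The class of $C_0(q)$ is killed by $2$. The period--index conjecture for
$k(t)$ asserts that the index of a Brauer class divides the square of its
period, so it predicts that the last condition always holds. The
corresponding bound is known for function fields of $p$-adic curves, by
Saltman \cite{Salt} and Parimala--Suresh \cite{PS}. For function fields
of surfaces over finite fields it is due to Lieblich \cite{Li}.

\begin{corollary}\label{cor:pi}
Suppose that every class in $\Br(k(t))[2]$ has index at most $4$. Then
$F_r(X)$ satisfies the Hasse principle and weak approximation for all
$r\geq0$ and all $n\geq2r+7$.
\end{corollary}

Lieblich, Parimala and Suresh \cite{LPS} deduced period--index bounds for
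curves over totally imaginary number fields from Colliot-Th\'el\`ene's
conjecture on zero-cycles. Corollary~\ref{cor:pi} runs in the other
direction, from a period--index bound to a Hasse principle.

Ji and Suzuki \cite[Corollaries~3.8 and~3.10]{JS} proved that when
$n\geq2r+6$ the Brauer group of $F_r(X)$ is constant, and that one
rational point is enough for weak approximation. The Hasse principle is
therefore expected in this range. For $r=0$ it is due to
Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{CSS} when $n\geq9$,
to Heath-Brown \cite{HB} when $n=8$, and to Wei \cite{Wei} when $n=7$.
Morgan and Skorobogatov \cite{MS} reach $n=6$, assuming the finiteness of
Tate--Shafarevich groups of genus $2$ Jacobians.

Our starting point is the paper of Browning, Chan and Rome \cite{BCR},
who prove the Hasse principle for $F_r(X)$ when $n\geq3r+8$. They also
treat lines for $n\geq8$, under the hypothesis of \cite{MS}. They build
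the $r$-plane one point at a time, and each point uses up three
variables. The distance from the expected bound therefore grows with $r$.
Our argument has no such loss, and it also applies at the expected bound
itself.

\begin{theorem}\label{thm:even}
Let $r\geq0$ and $n=2r+6$. Then
\[
 F_r(X)(k)\ne\varnothing
 \quad\Longleftrightarrow\quad
 F_r(X)(\A_k)\ne\varnothing\ \text{ and }\ \ind C_0(q)\leq2.
\]
When these conditions are met, $F_r(X)$ satisfies weak approximation.
\end{theorem}

For $n=2r+6$, Desale and Ramanan \cite{DR} identified $F_r(X)$
geometrically with a moduli space of rank two bundles on the curve
$y^2=f(t)$. Twisted forms of this description connect $F_r(X)$ with the
period--index problem; see Iyer--Parimala \cite{IP} and
Ghosh--Gong--Lieblich \cite{GGL}. In particular, Iyer and Parimala treat
the case $n=6$ when $X$ has lines everywhere locally. Theorem~\ref{thm:even}
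is close in spirit to their work, although we use no moduli spaces. For
$n=2r+7$ the relevant algebra has degree four, and the rank two
description is not available.

We do not prove that the index conditions follow from local solubility.
Thus the expected Hasse principle is reduced here to a statement about a
single Brauer class, and is not established for every $X$. There is,
however, a simple geometric way to verify the index conditions.

\begin{corollary}\label{cor:descent}
Let $n\in\{2r+6,2r+7\}$ and $j\geq1$. Suppose that $X$ contains an
$(r+j)$-plane over a finite extension of $k$ whose degree is not
divisible by $2^{j+1}$. Then $F_r(X)$ satisfies the Hasse principle and
weak approximation.
\end{corollary}

The case $(n,r,j)=(6,0,1)$ contains the theorem of \cite{CSS} on smooth
intersections in $\PP^5$ with a pair of conjugate lines. For an example
with arbitrary $r$, take distinct $e_1,\dots,e_n\in k$, put
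$R(T)=\prod_i(T-e_i)$, and let $X$ be given by
\[
 \sum_{i=1}^n\frac{c_ix_i^2}{R'(e_i)}
 =\sum_{i=1}^n\frac{c_ie_ix_i^2}{R'(e_i)}=0,
 \qquad c_i\in k^\times.
\]
By Lagrange interpolation, $X$ contains the linear space
$x_i=p(e_i)/\sqrt{c_i}$, where $p$ runs over polynomials of degree at most
$(n-3)/2$. Hence Corollary~\ref{cor:descent} applies for $n=2r+7$ if the
$c_i$ generate a subgroup of $k^\times/k^{\times2}$ of order at most $4$.
It applies for $n=2r+6$ if they generate a subgroup of order at most $2$.

\medskip

Let us outline the proofs. By a theorem of Amer, we must show that $q$ is
Witt equivalent to a form of dimension $4$ or $5$. The index condition
supplies a form $\phi$ of dimension $4$ or $6$ with the right discriminant
and Clifford invariant. In these dimensions the invariants determine
$\phi$ up to similarity, so the only unknown is a scalar $h\in k(t)^\times$.
This scalar must be a value of an auxiliary quadratic form, and the
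Clifford algebra should split at its zeros. The first requirement puts
$h$ in a family parametrised by an affine space. The second can be tested
place by place, and we meet it by approximation. To do so we need local
solutions of the same degree at all places. We get them from a single
solution over the function field of $F_r(X)$.

The choice of a polynomial of large degree with split zeros is modelled
on Salberger's work on zero-cycles \cite{Sal}. Combining approximation
with a local--global principle for hyperbolic forms goes back to Pourchet
\cite{Po}, and a strategy of this kind is used by Benoist \cite{Be} for
sums of squares. Section~\ref{sec:prelim} contains the common preparation.
We prove Theorem~\ref{thm:even} in Section~\ref{sec:even}, and
Theorem~\ref{thm:odd} and the corollaries in Section~\ref{sec:odd}.

\section{The generic member of the pencil}\label{sec:prelim}

\subsection{Witt classes}

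We use the standard theory of quadratic forms from \cite{Lam}. For a field
$E$ of characteristic zero, $W(E)$ is the Witt ring and $I^j(E)$ is the
$j$th power of its fundamental ideal. Discriminants are signed,
$c(\phi)\in\Br(E)[2]$ is the Clifford invariant, and
$\pf{a_1,\dots,a_j}=\bigotimes_i\langle1,-a_i\rangle$. By Merkurjev's
theorem, $I^3(E)$ is the kernel of $c$ on $I^2(E)$.

For a monic irreducible $P\in E[t]$, let $E(P)$ be its residue field and
let
\[
 \partial_P:W(E(t))\to W(E(P))
\]
be the second residue map. It sends $I^j$ to $I^{j-1}$. Milnor's exact
sequence says that the common kernel of the maps $\partial_P$ is $W(E)$.

\begin{lemma}\label{lem:amer}
Let $E/k$ be a field extension. Then $F_r(X)(E)\ne\varnothing$ if and only
if $q$ is Witt equivalent over $E(t)$ to a form of dimension $n-2r-2$.
\end{lemma}

\begin{proof}
This is Amer's theorem \cite{Am}; see also \cite[\S2]{CT}.
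\end{proof}

The even Clifford algebra of a form of dimension $4$ or $5$ has degree $2$
or $4$, respectively, over its centre. Thus the conditions in
Theorems~\ref{thm:odd} and~\ref{thm:even} are necessary. The assertions
about weak approximation follow from \cite[Corollary~3.10]{JS}. Only
sufficiency remains to be proved.

At a real place $v$, the signature of a class in $W(k(t))$ is a step
function of $t\in k_v$, defined outside a finite set.

\begin{lemma}\label{lem:signature}
At each real place, the signature of $q$ has absolute value at most $1$ on
some interval. If $F_r(X)(k_v)\ne\varnothing$, then it has absolute value
at most $n-2r-2$ everywhere.
\end{lemma}

\begin{proof}
The signature changes by $\pm2$ at each real root of $f$, and it takes
opposite values near $+\infty$ and $-\infty$. This gives the first claim.
The second follows from Lemma~\ref{lem:amer}.
\end{proof}

\begin{lemma}\label{lem:vanish}
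Let $\omega\in I^3(k(t))$ satisfy $c(\partial_P\omega)=0$ for all $P$.
Suppose that, at each real place, the signature of $\omega$ has absolute
value less than $16$ and vanishes on some interval. Then $\omega=0$.
\end{lemma}

\begin{proof}
Each $\partial_P\omega$ lies in $I^3(k(P))$, so its signatures are
divisible by $8$. The jump in the signature of $\omega$ at a real root of
$P$ is, up to sign, twice the corresponding signature of
$\partial_P\omega$. All jumps are therefore divisible by $16$, and the
hypothesis forces the signature of $\omega$ to vanish identically. In
particular, all signatures of $\partial_P\omega$ are zero.

Over a number field, a class in $I^3$ with trivial signatures is zero.
Hence every $\partial_P\omega$ vanishes, and $\omega$ comes from $W(k)$.
It has even dimension and trivial discriminant, Clifford invariant and
signatures, so it is zero.
\end{proof}

\subsection{A common source of local solutions}

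Suppose that $n\geq2r+6$ and $F_r(X)(\A_k)\ne\varnothing$. The variety
$F_r(X)$ is smooth, projective and geometrically integral
\cite[Lemma~2.1]{JS}. We put
\[
 K=k(F_r(X)).
\]
The generic point of $F_r(X)$ is an $r$-plane on $X$ over $K$. Irreducible
polynomials over $k$ remain irreducible over $K$.

\begin{lemma}\label{lem:K}
Let $k'/k$ be a finite extension and put $K'=K\otimes_kk'$. Then $K'$
embeds over $k'$ in every completion of $k'$. Consequently, anisotropic
quadratic forms over $k'$ remain anisotropic over $K'$, and
$\Br(k')\to\Br(K')$ is injective.
\end{lemma}

\begin{proof}
For a place $w$ of $k'$, the set $F_r(X)(k'_w)$ is a nonempty analytic
manifold. There are countably many proper closed subvarieties defined over
$k'$, and each meets it in a nowhere dense set. By Baire's theorem some
point lies on none of them, and this point gives the embedding. The
remaining claims follow from the theorems of Hasse--Minkowski and
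Albert--Brauer--Hasse--Noether.
\end{proof}

We fix an embedding $K\hookrightarrow k_v$ for every place $v$, and use it
to regard objects over $K$ as objects over $k_v$.

\subsection{Split divisors}

Let $Y$ be a smooth geometrically integral curve over a field $E$ of
characteristic zero, and let $\alpha\in\Br(Y)[2]$. We say that an
effective divisor on $Y$ is \emph{split} if $\alpha$ vanishes at every
closed point of its support. This property is preserved by extension of
$E$.

Over a number field, a divisor is split if and only if it is split over
every completion, by the Albert--Brauer--Hasse--Noether theorem. There are
also infinitely many split closed points. Indeed, by Tsen's theorem
$\alpha$ vanishes over some finite extension of the ground field, and any
point whose residue field contains this extension is split.

When $E$ is a local field, we give the effective divisors of degree $d$
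the topology of $(\Sym^dY)(E)$.

\begin{lemma}\label{lem:split}
Let $E$ be a completion of $k$.
\begin{enumerate}
\item The split divisors of a given degree form an open set.
\item For any effective divisor $G$, the divisor $2G$ is a limit of split
divisors.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be a closed point with residue field $\kappa$. The henselisation
of $\OO_{Y,x}$ contains $\kappa$ and has the same Brauer group as
$\kappa$. So there is an \'etale neighbourhood $(Y',x')$ of $x$, where
$Y'$ is a $\kappa$-scheme and $x'\in Y'(\kappa)$, on which $\alpha$ is the
constant class $\alpha(x)$.

Apply the inverse function theorem over a finite Galois extension of $E$
that contains all extensions of the degrees in question. Each geometric
point of $Y$ close to $x$ has a unique lift close to $x'$. By uniqueness,
this lifting commutes with the Galois action. Hence every closed point $y$
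of bounded degree close to $x$ lifts to $Y'$ with the same residue field.
This field contains $\kappa$, and $\alpha(y)$ is the restriction of
$\alpha(x)$. This proves (1).

For (2) we may take $G=x$. If $\kappa=\CC$, then $x$ is split. Otherwise
choose a quadratic extension $\kappa'/\kappa$ and a point of
$Y'(\kappa')\setminus Y'(\kappa)$ close to $x'$. Its image is a closed
point $y\in Y$ with residue field $\kappa'$, and the divisor $y$ is close
to $2x$. A quadratic extension of a local field kills the $2$-torsion in
the Brauer group, so $\alpha(y)=0$.
\end{proof}

\section{An even number of variables}\label{sec:even}

In this section we assume that $n=2r+6$, that $F_r(X)(\A_k)\ne\varnothing$,
and that $\ind C_0(q)\leq2$.

\subsection{Reduction to a function on a curve}

Let $C$ be the smooth projective curve $y^2=f(t)$, and let $N$ denote the
norm for the double cover $C\to\PP^1$. The class $\alpha$ of $C_0(q)$ is
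the restriction of $c(q)$ to $k(C)$. It belongs to $\Br(C)$. Indeed,
$c(q)$ is unramified on $\A^1$ away from the roots of $f$, and at these
roots the cover has ramification index two. At infinity we may replace $q$
by $q/t$, which has the same even Clifford algebra.

We have $\cor\alpha=2c(q)=0$. By Albert's descent theorem for quaternion
algebras \cite[(2.22) and (3.1)]{KMRT}, $\alpha$ is the restriction of a
symbol $(a,b)$ with $a,b\in k(t)^\times$. The form
$\phi_0=\langle f,-a,-b,ab\rangle$ has discriminant $f$, and its Clifford
invariant restricts to $\alpha$. Thus $c(\phi_0)+c(q)=(e,f)$ for some
$e\in k(t)^\times$. Put $\phi=e\phi_0$. Then $c(\phi)=c(q)$, and so
$q-\phi\in I^3(k(t))$.

For $\zeta\in k(C)^\times$, put
\[
 \omega(\zeta)=q-N(\zeta)\phi.
\]
Our aim is to make this class vanish. In the Witt ring we have
$\phi_0=\pf{a,b}-\pf{f}$ and $\pf{N(\zeta),f}=0$. Hence
\[
 \omega(\zeta)=(q-\phi)+e\pf{N(\zeta),a,b}\in I^3(k(t)).
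\]
The Arason invariant of the last term is $\cor((\zeta)\cup\alpha)$. This
invariant is compatible with residues \cite{Ar}, as is corestriction.
Therefore
\begin{equation}\label{eq:residue}
 c(\partial_P\omega(\zeta))
 =c(\partial_P(q-\phi))
  +\sum_{x\mid P}\ord_x(\zeta)\cor_{k(x)/k(P)}\alpha(x),
\end{equation}
where $x$ runs over the closed points of $C$ above $P$. The same formula
holds over $K$.

\begin{lemma}\label{lem:Delta}
There is a divisor $\Delta=\sum_x m_xx$ on $C$, defined over $k$, with the
following properties.
\begin{enumerate}
\item For every monic irreducible $P\in k[t]$,
\[
 c(\partial_P(q-\phi))=\sum_{x\mid P}m_x\cor_{k(x)/k(P)}\alpha(x).
\]
\item Over $K$ we have $-\Delta\sim E_1+2E_2$, where $E_1$ and $E_2$ are
effective and $E_1$ is split.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:amer}, $q$ is Witt equivalent over $K(t)$ to a form $q'$
of dimension $4$. Forms of dimension $4$ with isomorphic even Clifford
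algebras are similar \cite[(15.7)]{KMRT}, so $q'\cong\lambda\phi$ for some
$\lambda\in K(t)^\times$. Comparing Clifford invariants gives
$(\lambda,f)=0$. Thus $\lambda=N(\xi)$ with $\xi\in K(C)^\times$, and
$\omega(\xi)=0$.

Call a closed point of $\PP^1_K$ or $C_K$ \emph{constant} if it is the base
change of a closed point over $k$. Multiplying $\xi$ by an element of
$K(t)^\times$ does not change $\omega(\xi)$. The cover is unramified above
nonconstant points. We may therefore assume that, for each nonconstant
$P$, the minimum of $\ord_x(\xi)$ over $x\mid P$ is zero. Write
$\dv\xi=\Delta+E$, where $\Delta$ collects the constant points. Then $E$
is effective.

Formula \eqref{eq:residue} for $\xi$ gives (1) in $\Br(K(P))$, and hence
in $\Br(k(P))$ by Lemma~\ref{lem:K}. Now let $x$ be a point of $E$, lying
over $P$. There are two points above $P$, each with residue field $K(P)$,
and $\xi$ is a unit at the other one. Also $\partial_P(q-\phi)=0$, because
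$P$ is nonconstant. So \eqref{eq:residue} gives
$\ord_x(\xi)\alpha(x)=0$. Every point of odd multiplicity in $E$ is
therefore split, which proves (2).
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Choose a split divisor $G_0$ on $C$, defined over $k$, of degree greater
than $2g(C)-2$. We claim that the linear system $|G_0-\Delta|$ has a split
member over $k$.

Over $k_v$ it contains the divisor $(G_0+E_1)+2E_2$. By
Lemma~\ref{lem:split}(2), there is a split divisor $G$ as close as we like
to $2E_2$. The map $\Sym^dC\to\Pic^d_C$ is smooth for $d>2g(C)-2$. So
there is an effective divisor $G'$ close to $G_0+E_1$ with
$G+G'\sim G_0-\Delta$. It is split by Lemma~\ref{lem:split}(1). Thus, at
every place, the split members of the linear system form a nonempty open
set.

For all but finitely many $v$, the class $\alpha$ extends to a proper
model of $C$ over the valuation ring of $k_v$. Every effective divisor
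over $k_v$ is then split, since the ring of integers of a nonarchimedean
local field has trivial Brauer group. Weak approximation on the projective
space $|G_0-\Delta|$ at the remaining places proves the claim.

Let $G_1$ be a split member over $k$, and choose $\zeta\in k(C)^\times$
with
\[
 \dv\zeta=\Delta+G_1-G_0.
\]
By \eqref{eq:residue} and Lemma~\ref{lem:Delta}(1), we have
$c(\partial_P\omega(\zeta))=0$ for every $P$. At a real place,
Lemma~\ref{lem:signature} bounds the signature of $\omega(\zeta)$ in
absolute value by $8$ everywhere, and by $5$ on some interval. The
signature is divisible by $8$, so it vanishes on that interval.
Lemma~\ref{lem:vanish} now gives $q=N(\zeta)\phi$ in $W(k(t))$. Since
$\phi$ has dimension $4=n-2r-2$, Lemma~\ref{lem:amer} provides a rational
$r$-plane.
\end{proof}

\section{An odd number of variables}\label{sec:odd}

Until Section~\ref{sec:final} we assume that $n=2r+7$, that
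$F_r(X)(\A_k)\ne\varnothing$, and that $\ind C_0(q)\leq4$.

\subsection{Albert forms}

An \emph{Albert form} is a form of dimension $6$ and trivial discriminant.
Every $2$-torsion Brauer class of index at most $4$ is the Clifford
invariant of an Albert form, and this form is unique up to similarity.
These are theorems of Albert and Jacobson \cite[(16.1) and (16.3)]{KMRT}.
An Albert form over a number field has determinant $-1$, so it is
indefinite at every real place and hence isotropic.

Put
\[
 \tq=q\perp\langle-f\rangle\in I^2(k(t)),\qquad
 \gamma=c(\tq)=[C_0(q)].
\]
By Lemma~\ref{lem:amer}, we must show that $\tq$ is Witt equivalent to an
Albert form which represents $-f$. We know that this is true over $K(t)$.

Let $A=k[t]/(f)$, and let $\theta\in A$ be the image of $t$. If $P\nmid f$
then $\partial_P\tq=0$. If $P\mid f$ then $\partial_Pq$ is represented by
a form of dimension one, since $f$ is separable. Hence there is
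$\delta\in A^\times$ such that
\begin{equation}\label{eq:delta}
 \partial_P\tq=(-f/P)\langle1,-\delta\rangle\qquad(P\mid f).
\end{equation}
The residue of $\gamma$ at such a $P$ is $\delta$. The class $\gamma$ is
unramified at all other points of $\PP^1$, including infinity, where we
may use $q/t$. Faddeev's exact sequence therefore gives
\begin{equation}\label{eq:faddeev}
 \gamma=\beta+\cor_{A/k}(\delta,t-\theta),\qquad
 \beta\in\Br(k),\qquad N_{A/k}(\delta)\in k^{\times2}.
\end{equation}
We call a polynomial \emph{split} if it is coprime to $f$ and its divisor
on $\A^1\setminus\{f=0\}$ is split for $\gamma$.

\begin{lemma}\label{lem:criterion}
Let $\phi$ be an Albert form over $k(t)$ with $c(\phi)=\gamma$, and let
$u\in A^\times$. Assume that
\begin{equation}\label{eq:normalised}
 \partial_P\phi=0\quad(P\nmid f),\qquad
 u\,\partial_P\phi=\partial_P\tq\quad(P\mid f).
\end{equation}
If $h\in k[t]$ is split and $h(\theta)=u(\xi_1^2-\delta\xi_2^2)$ with
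$\xi_1,\xi_2\in A$, then $\tq=h\phi$ in $W(k(t))$.
\end{lemma}

\begin{proof}
Put $\omega=\tq-h\phi\in I^3(k(t))$. If $P\mid f$, then
$\partial_P\omega=0$ by \eqref{eq:delta}, since the nonzero values of
$\langle1,-\delta\rangle$ are similarity factors of that form. If
$P\mid h$, then the first residue of $\phi$ is a class in $I^2(k(P))$ of
dimension at most $6$, with Clifford invariant $\gamma(P)=0$. It vanishes
by the Arason--Pfister theorem. So $\phi$ is hyperbolic over the
completion at $P$, and again $\partial_P\omega=0$. The remaining second
residues clearly vanish.

At a real place the signature of $\omega$ has absolute value at most $12$.
On the interval given by Lemma~\ref{lem:signature}, the signature of $\tq$
has absolute value at most $2$ and is divisible by $4$, so it is zero.
There the signature of $\omega$ has absolute value at most $6$ and is
divisible by $8$, so it is zero too. Now apply Lemma~\ref{lem:vanish}.
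\end{proof}

\subsection{Split polynomials in families}

Unlike the class $\alpha$ of Section~\ref{sec:even}, the class $\gamma$ is
ramified. A zero of $h$ may thus fail to be split at any prime dividing
the resultant of $h$ and $f$. The shape of $h(\theta)$ in
Lemma~\ref{lem:criterion} lets us control all these primes at once.

\begin{proposition}\label{prop:global}
Let $V$ be a finite-dimensional $k$-vector space, and let $h$ be a
polynomial map from $V$ to the polynomials in $t$ of degree at most $d$.
Suppose that there are $u\in A^\times$ and a linear surjection
$(\xi_1,\xi_2):V\to A^2$ such that
\[
 h(z)(\theta)=u\bigl(\xi_1(z)^2-\delta\xi_2(z)^2\bigr)
\]
identically in $z$. Suppose also that, for each place $v$, there is
$z_v\in V\otimes k_v$ for which $h(z_v)$ is split of degree $d$. Then
$h(z)$ is split for some $z\in V$.
\end{proposition}

\begin{proof}
Identify $V$ with $A^2\times k^m$, so that $\xi_1,\xi_2$ are the first two
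coordinates. Let $S$ be a finite set of places containing the archimedean
and dyadic places and those where $\beta$ is nontrivial. Let $\OO_S$ be
the ring of $S$-integers. Enlarging $S$, we may assume that:
\begin{itemize}
\item $f\in\OO_S[t]$, and its leading coefficient and discriminant are
units;
\item $u$ and $\delta$ are units of $\OO_S[\theta]$;
\item the map $h$ has coefficients in $\OO_S$, when $A$ is given the basis
of powers of $\theta$.
\end{itemize}
Choose $v_0\notin S$ such that $\delta$ is a square in $A\otimes k_{v_0}$.
By \eqref{eq:faddeev}, $\gamma$ vanishes over $k_{v_0}(t)$.

Put $\OO'=\OO_{S\cup\{v_0\}}$. By strong approximation, every nonzero
ideal of $\OO'$ is dense in $\prod_{v\in S}k_v$. We can therefore find $z$
arbitrarily close to $z_v$ for all $v\in S$, as follows. First choose
$\xi_1\in\OO'[\theta]\cap A^\times$, then choose
$\xi_2\in1+\xi_1\OO'[\theta]$, and finally choose the other coordinates in
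$\OO'$. By Lemma~\ref{lem:split}(1), $h(z)$ is split over $k_v$ for
$v\in S$. In particular it is coprime to $f$, and so it is also split over
$k_{v_0}$.

Let $v\notin S\cup\{v_0\}$, let $x\in\overline{k_v}$ be a root of $h(z)$,
and put $\kappa=k_v(x)$. Write $A\otimes_k\kappa=\prod_i\kappa_i$, and let
$\theta_i,\delta_i$ be the components of $\theta,\delta$. Then
\[
 \gamma(x)=\sum_i\cor_{\kappa_i/\kappa}(\delta_i,x-\theta_i).
\]
If $x$ is not integral, then each $1-\theta_i/x$ is a square, and so
$\gamma(x)=(N_{A/k}\delta,x)=0$.

Suppose that $x$ is integral. If $x-\theta_i$ is a unit, then the $i$th
symbol vanishes, since the residue characteristic is odd. If it is not a
unit, then $h(z)(\theta_i)$ lies in the maximal ideal of $\kappa_i$. Hence
$\xi_1^2=\delta_i\xi_2^2$ in the residue field. By construction $\xi_1$
and $\xi_2$ do not both vanish there. It follows that $\delta_i$ is a
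square in $\kappa_i$, and the symbol again vanishes.

Thus $h(z)$ is split over every completion, and hence over $k$.
\end{proof}

\subsection{Finding the Albert form}

Our first application of Proposition~\ref{prop:global} reduces the
dimension of $\tq$ to six.

\begin{proposition}\label{prop:albert}
The form $\tq$ is Witt equivalent over $k(t)$ to an Albert form.
\end{proposition}

\begin{proof}
Since $\ind\gamma\leq4$, there is an Albert form $\phi$ over $k(t)$ with
$c(\phi)=\gamma$. Over $K(t)$, Jacobson's theorem gives $\tq=\lambda\phi$
in the Witt ring, where we may take $\lambda\in K[t]$ to be squarefree.
Absorbing factors into $\phi$, we may assume that $\lambda$ is coprime to
every nonzero element of $k[t]$.

For a monic irreducible $P\in k[t]$, we have
$\partial_P\tq=\lambda\,\partial_P\phi$ in $W(K(P))$. By
Lemma~\ref{lem:K}, the anisotropic parts of $\partial_P\tq$ and
$\partial_P\phi$ over $k(P)$ have the same dimension, which is $0$ or $2$.
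They also have the same discriminant, so they are similar. Hence
\eqref{eq:normalised} holds for some $u\in A^\times$. Moreover,
$\lambda(\theta)/u$ is a similarity factor of $\langle1,-\delta\rangle$
over each field factor of $A\otimes K$. It is therefore represented by
that form, so that
\[
 \lambda(\theta)=u(\xi_1^2-\delta\xi_2^2),\qquad
 \xi_1,\xi_2\in A\otimes K.
\]

Let $P$ be an irreducible factor of $\lambda$ in $K[t]$. Its valuation is
trivial on $k(t)$, so $\tq$ and $\phi$ are unimodular at $P$. The equation
$\partial_P(\lambda\phi)=0$ says that the reduction of $\phi$ is
hyperbolic, whence $\gamma(P)=0$. Thus $\lambda$ is split.

Multiplying $\lambda$ by the square of a split polynomial in $k[t]$, we
may assume that $d=\deg\lambda\geq n$. Let $V$ be the space of triples
$(\xi_1,\xi_2,\mu)$ with $\xi_i\in A$, $\mu\in k[t]$ and
$\deg\mu\leq d-n$. Put
\[
 h(\xi_1,\xi_2,\mu)=\rho+f\mu,
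\]
where $\rho$ is the polynomial of degree less than $n$ with
$\rho(\theta)=u(\xi_1^2-\delta\xi_2^2)$. Then $\lambda$ is a value of $h$
over $K$, and hence over every $k_v$. Proposition~\ref{prop:global} gives
a split value $h(z)$ over $k$, and Lemma~\ref{lem:criterion} gives
$\tq=h(z)\phi$.
\end{proof}

\subsection{Representing the discriminant}

Fix an Albert form $\phi$ with $\phi=\tq$ in $W(k(t))$, and put
$\psi=-f\phi$. We must show that $\psi$ represents $1$. It does so over
$K(t)$, because Witt equivalent forms of the same dimension are isometric.
We begin by choosing an integral model.

\begin{lemma}\label{lem:bundle}
The form $\psi$ extends to a quadratic form $\MM\to\OO_{\PP^1}$ on a
vector bundle $\MM$ of rank $6$ over $\PP^1_k$, with the following
properties. It is nondegenerate away from the roots of $f$, and its
reduction at each $P\mid f$ is
$\langle1,-\delta\rangle\perp\langle0,0,0,0\rangle$.
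\end{lemma}

\begin{proof}
It suffices to find a suitable lattice over the completion at each closed
point, since a fixed basis will serve at all but finitely many points. If
$P\nmid f$, then the second residue of $\psi$ vanishes, so there is a
unimodular lattice. The same holds at infinity. Indeed, $n+1$ is even, so
that
\[
 \psi=\langle1\rangle-(f/t^n)(q/t)
\]
in the Witt ring.

Let $P\mid f$, and write $\psi\cong\psi_0\perp P\psi_1$ over the
completion, with $\psi_0,\psi_1$ unimodular. By \eqref{eq:delta}, the
reduction of $\psi_0$ is Witt equivalent to $\langle1,-\delta\rangle$.
Hyperbolic planes can be moved freely between the two summands. If
$\dim\psi_0>0$, we may therefore arrange that $\dim\psi_0=2$. If
$\dim\psi_0=0$, then $\psi_1$ reduces to an Albert form over the number
field $k(P)$. This is isotropic, so we can move one hyperbolic plane into
$\psi_0$. In both cases we obtain the required lattice.
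\end{proof}

\begin{proposition}\label{prop:represent}
The form $\psi$ represents $1$ over $k(t)$.
\end{proposition}

\begin{proof}
The reduction of $\psi$ represents $1$ at each $P\mid f$. It also does so
at infinity, where it is an Albert form over $k$. By Hensel's lemma, the
equation $\psi=1$ has integral solutions over the completions at these
points. Over $K(t)$ this equation defines a smooth rational variety, which
satisfies weak approximation. So there is a rational section $z_0$ of
$\MM_K$, regular at infinity and at the roots of $f$, with $\psi(z_0)=1$.

Let $g\in K[t]$ be the monic polynomial of least degree such that $gz_0$
is regular on $\A^1_K$. Then $g$ is coprime to $f$, and $gz_0$ does not
vanish at any root of $g$. Choose a monic split polynomial $p\in k[t]$ of
large degree, coprime to $g$. Put
\[
 d=\deg(pg),\qquad V=H^0(\PP^1_k,\MM(d\infty)),\qquad
 z_1=pgz_0\in V\otimes K.
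\]
The form $\psi$ maps $V$ to polynomials of degree at most $2d$, and
$\psi(z_1)=p^2g^2$ has degree exactly $2d$.

Let $M=H^0(\A^1_k,\MM)$. If $\deg p$ is large enough, then the maps
\begin{equation}\label{eq:surjective}
 V\to M/fM,\qquad V\otimes K\to M_K/g^2M_K
\end{equation}
are surjective. By Lemma~\ref{lem:bundle}, the first of these gives a
linear surjection $(\xi_1,\xi_2):V\to A^2$ with
\[
 \psi(z)(\theta)=\xi_1(z)^2-\delta\xi_2(z)^2.
\]

The zeros of $g$ need not be split, so we perturb $z_1$ over each $k_v$.
Consider the polynomial map that sends a pair $(z,G)$ to the remainder of
$\psi(z)$ on division by $G$. Here $z\in V\otimes k_v$, and $G$ is monic
of degree $2\deg g$. This map vanishes at $(z_1,g^2)$. Its partial
derivative in $z$ at that point is
\[
 w\longmapsto2B(z_1,w)\bmod g^2,
\]
where $B$ is the symmetric bilinear form with $B(z,z)=\psi(z)$. At every
root of $g$, the form $B$ is nondegenerate and $z_1$ is nonzero. Together
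with \eqref{eq:surjective}, this shows that the partial derivative is
surjective.

By the implicit function theorem, every $G$ close enough to $g^2$ divides
$\psi(z_v)$ for some $z_v$ close to $z_1$. Lemma~\ref{lem:split}(2) allows
us to take $G$ to be split. The quotient $\psi(z_v)/G$ is close to $p^2$
and has the same degree, so it is split by Lemma~\ref{lem:split}(1). Hence
$\psi(z_v)$ is split of degree $2d$.

Proposition~\ref{prop:global} now gives $z\in V$ for which $h=\psi(z)$ is
split. By Lemma~\ref{lem:criterion} with $u=1$, we have $\phi=\tq=h\phi$
in the Witt ring. Therefore $\psi\cong h\psi$. The latter form represents
$h^2$, and hence $1$.
\end{proof}

\subsection{Final steps}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Assume the conditions on the right. By Propositions~\ref{prop:albert}
and~\ref{prop:represent}, the form $q\perp\langle-f\rangle$ is Witt
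equivalent to $q'\perp\langle-f\rangle$ for some $q'$ of dimension $5$.
Thus $q=q'$ in $W(k(t))$, and Lemma~\ref{lem:amer} provides a rational
$r$-plane.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pi}]
We use induction on $n$, the case $n=2r+7$ being Theorem~\ref{thm:odd}.
Let $n\geq2r+8$ and suppose that $F_r(X)(\A_k)\ne\varnothing$. The variety
$F_{r+1}(X)$ is smooth and geometrically integral. By the Lang--Weil
estimate and Hensel's lemma, it has $k_v$-points for all $v$ outside a
finite set $S$. At these places every hyperplane section of $X$ contains
an $r$-plane.

Let $J$ be the variety of pairs $(\Lambda,H)$, where $\Lambda\in F_r(X)$
and $H$ is a hyperplane containing $\Lambda$. It is a projective bundle
over $F_r(X)$, so it is smooth, geometrically integral and everywhere
locally soluble. It dominates the dual projective space, since every
smooth hyperplane section of $X$ contains an $r$-plane geometrically. By
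generic smoothness and the implicit function theorem, the image of
$J(k_v)$ has nonempty interior for each $v\in S$.

Weak approximation and Bertini's theorem give a rational hyperplane $H$
such that $X\cap H$ is smooth and $F_r(X\cap H)(\A_k)\ne\varnothing$. By
induction $X\cap H$ contains a rational $r$-plane. Weak approximation for
$F_r(X)$ follows from \cite[Corollary~3.10]{JS}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:descent}]
Put $s=1$ if $n=2r+6$, and $s=2$ if $n=2r+7$. Let $k'$ be the given
extension. Over $k'(t)$, the form $q$ is Witt equivalent to a form of
dimension $n-2r-2-2j$. This dimension is positive, since $f$ is not a
square. Hence $C_0(q)\otimes_kk'$ has index dividing $2^{s-j}$, and
$\ind C_0(q)$ divides $2^{s-j}[k':k]$. As it is a power of two, it is at
most $2^s$. The result now follows from Theorems~\ref{thm:odd}
and~\ref{thm:even}.
\end{proof}

\end{document}
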